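\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,times,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title{\Large \bf A sharp Liouville-type theorem in conformally invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$(-\Delta)^{n/2}u=K(x)e^{nu}\quad\mathrm{on}\;\mr^n,\quad n\geq2,$$
when $K$ is non-increasing along the rays from the origin. If $K$ is constant on no ray, we prove that a normal solution exists if and only if $K(0)>0$ and $|K|(1+|x|)^{-2n+\varepsilon}\in L^1(\mr^n)$ for some $\varepsilon>0$. The necessity holds for every non-constant $K$ and replaces the polynomial cone condition of M.~Li. For a non-constant polynomial $p$ with $x\cdot\nabla p\leq0$, a normal solution exists if and only if $p(0)>0$ and $\deg p<n$, and the normalized total curvatures then fill exactly $[1+\deg p/n,2)$. In the plane, the theorem of Struwe and Li on polynomial curvatures holds without an upper bound on $u$, and we determine when it holds without finiteness of the total curvature.
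\end{abstract}

\section{Introduction}

In the blow-up analysis of Borer, Galimberti and Struwe \cite{BGS} for sign-changing Gaussian curvature, one possible limit is an entire solution of
$$-\Delta u=(1+(Ax,x))e^{2u}\quad\mathrm{on}\;\mr^2$$
with $A$ negative definite. Struwe \cite{Struwe20} proved that no such solution is bounded above with finite volume and finite total curvature. Li \cite{Li} extended this to a class of polynomials.

\begin{theorem}\label{thm:Li}(Theorem 1.2 in \cite{Li})
Let $p$ be a non-constant polynomial on $\mr^2$ with $x\cdot\nabla p\leq0$. Then no smooth solution of
\begin{equation}\label{equ:plane}
-\Delta u=p(x)e^{2u}\quad\mathrm{on}\;\mr^2
\end{equation}
satisfies both $u\leq C$ and $\int_{\mr^2}|p|e^{2u}\ud x<\infty$.
\end{theorem}

Our first result shows that one of these two hypotheses is enough, apart from an explicit family of exceptions. In Struwe's case neither is needed.

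\begin{theorem}\label{thm:plane}
Let $p$ be a non-constant polynomial on $\mr^2$ with $x\cdot\nabla p\leq0$.
\begin{enumerate}[(a)]
\item Equation \eqref{equ:plane} has no solution with $\int_{\mr^2}|p|e^{2u}\ud x<\infty$.
\item It has a solution bounded from above if and only if $p(0)>0$ and, after a rotation, $p$ depends only on $x_1$.
\item If $p$ is constant on no ray from the origin, it has no solution at all.
\end{enumerate}
\end{theorem}

Our main results concern the prescribed Q-curvature equation
\begin{equation}\label{equ:PDE}
(-\Delta)^{n/2}u=K(x)e^{nu}\quad\mathrm{on}\;\mr^n,
\end{equation}
where $n\geq2$ and $K$ is continuous. Put $\omega_n=|\ms^n|$ and $\kappa_n=(n-1)!\,\omega_n/2$. A continuous function $u$ is a \emph{normal solution} if $Ke^{nu}\in L^1(\mr^n)$ and
\begin{equation}\label{equ:normal}
u(x)=\frac1{\kappa_n}\int_{\mr^n}\log\frac{|y|}{|x-y|}\,K(y)e^{nu(y)}\ud y+c
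\end{equation}
for some $c\in\mr$. This definition applies to odd $n$ as well. The normalized total curvature of $u$ is
$$\alpha=\frac1{\kappa_n}\int_{\mr^n}Ke^{nu}\ud x,$$
and $\cA(K)$ denotes the set of the values of $\alpha$ over all normal solutions. For a positive constant $K$, the classification theorems \cite{CL91,Lin,WX,Xu05} give $\cA(K)=\{2\}$.

Following Struwe's fourth order result \cite{Struwe21}, Li \cite{Li} treated even $n$ and smooth $K$ with $x\cdot\nabla K\leq0$ under a condition $\mathbf{(PCC)}$: for some $\gamma\geq n$ and all large $|x|$, one has $|K|\leq c_2|x|^\gamma$ everywhere and $|K|\geq c_1|x|^\gamma$ in a cone, with $c_1>0$. He excluded solutions of finite total curvature such that $u\leq C$ and, if $n\geq4$, $\Delta u\to0$ at infinity. Li and Wei \cite{LW} later obtained a lower bound for $\alpha$ and Pohozaev identities for normal solutions under a more flexible cone condition, which still requires matching power bounds. Huang, Ye and Zhou \cite{HYZ} bounded $\alpha$ from below by the exponent \eqref{equ:alpha*} when $K$ has polynomial growth and constant sign near infinity and $u=O(\log|x|)$.

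On the side of existence, Hyder and Martinazzi \cite{HM} proved that $\cA(1-|x|^q)=[1+q/4,2)$ for $n=4$ and $0<q<4$, and Bernardini \cite{Be} proved the planar analogue. The solutions in \cite{HM} are radial by construction. Without symmetry, solutions were constructed for decaying $K$ by McOwen \cite{Mc}, Chang and Chen \cite{CC} and Li and Ma \cite{LM}, and for $K\leq0$ in \cite{HYZ}.

We work under the monotonicity condition
$$\mathbf{(M)}\qquad K\ \text{is continuous and non-constant, and}\ K(tx)\leq K(x)\ \text{for all}\ x\in\mr^n,\ t\geq1.$$
For $K\in C^1$ the inequality is the same as $x\cdot\nabla K\leq0$. The size of $K$ is measured by
\begin{equation}\label{equ:alpha*}
\alpha_*(K)=\inf\Big\{\beta\in\mr:\int_{\mr^n}|K|(1+|x|)^{-n\beta}\ud x<\infty\Big\}\in[-\infty,\infty],
\end{equation}
which, up to sign, is the exponent of Cheng and Ni \cite{CN}.

\begin{theorem}\label{thm:general}
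Let $n\geq2$ and let $K$ satisfy $\mathbf{(M)}$.
\begin{enumerate}[(a)]
\item Every normal solution satisfies $0<\alpha<2$ and $\alpha\geq\alpha_*(K)$.
\item Suppose that $K$ is constant on no ray from the origin. Then a normal solution exists if and only if
$$K(0)>0\quad\text{and}\quad\alpha_*(K)<2.$$
In that case $\cA(K)$ contains an interval $(2-\varepsilon,2)$ with $\varepsilon>0$.
\item If $K(0)>0$ and $K\leq0$ near infinity, then $\cA(K)$ contains every $\alpha$ with $\max\{\alpha_*(K),0\}<\alpha<2$.
\end{enumerate}
\end{theorem}

Part (c) is a routine use of the direct method, included to show that the bounds in (a) are sharp. Part (b) can fail when $K$ is constant on a single ray, see Remark \ref{rem:ray}. Polynomials such as $1-x_1^2$ or $1-x_1^2x_2^2$ are constant on some rays. For polynomials we nevertheless obtain the complete answer.

\begin{theorem}\label{thm:polynomial}
Let $n\geq2$ and let $p$ be a polynomial on $\mr^n$ of degree $d\geq1$ with $x\cdot\nabla p\leq0$. Then
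$$\cA(p)=\begin{cases}\big[1+\frac dn,\,2\big)&\text{if }p(0)>0\text{ and }d<n,\\ \emptyset&\text{otherwise.}\end{cases}$$
\end{theorem}

Finally we return to the differential equation, whose solutions are understood as continuous distributional solutions. We write $B_R=B_R(0)$ and $\fint$ for the mean value.

\begin{theorem}\label{thm:PDE}
Let $n\geq2$ be even and let $K$ satisfy $\mathbf{(M)}$ and $\alpha_*(K)\geq2$. Then \eqref{equ:PDE} has no solution with $Ke^{nu}\in L^1(\mr^n)$ such that
\begin{equation}\label{equ:cond1}
\liminf_{R\to\infty}\frac1R\fint_{B_R}u^+\ud x=0
\end{equation}
and, if $n\geq4$,
\begin{equation}\label{equ:cond2}
\limsup_{R\to\infty}\fint_{B_R}\Delta u\,\ud x\geq0.
\end{equation}
If $K$ is a polynomial, \eqref{equ:cond1} can be omitted.
\end{theorem}

\begin{remark}
Since $\mathbf{(PCC)}$ implies $\alpha_*(K)=1+\gamma/n\geq2$, Theorem \ref{thm:PDE} contains Theorems 1.3 and 1.4 of \cite{Li}. It also covers $K=2-e^{|x|^2}$ and $K=1-|x|^n/\log(e+|x|)$. The threshold $\alpha_*(K)\geq2$ is optimal by Theorem \ref{thm:general}, and the constant $0$ in \eqref{equ:cond1} and \eqref{equ:cond2} is optimal by Remark \ref{rem:sharp}. For non-polynomial $K$, we do not decide whether $\alpha_*(K)$ itself belongs to $\cA(K)$.
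\end{remark}

\section{Crucial Lemmas}

Throughout, $F=Ke^{nu}$ and $K^\pm=\max\{\pm K,0\}$. The letters $C,c$ denote positive constants that may vary. Note that $\cA(K)$ and $\alpha_*(K)$ do not change when $K(x)$ is replaced by $cK(\xi+\lambda x)$ with $c,\lambda>0$ and $\xi\in\mr^n$.

The lower bound for $\alpha$ in \cite{Struwe20,Li,LW} comes from Jensen's inequality on balls. We apply it on radial segments instead. The logarithmic kernel is integrable on a segment, and $\mathbf{(M)}$ controls $K$ there, so no cone is needed.

\begin{lemma}\label{lem:alpha}
If $K$ satisfies $\mathbf{(M)}$, every normal solution has $\alpha\geq\alpha_*(K)$.
\end{lemma}
\begin{proof}
We first claim that, for $(x,y)\neq(0,0)$,
\begin{equation}\label{equ:segment}
\int_1^2\Big|\log\frac{|tx-y|}{|x|+|y|}\Big|\ud t\leq C.
\end{equation}
By homogeneity we may take $|x|+|y|=1$, so that $|tx-y|\leq2$. If $|x|\leq1/4$, then $|tx-y|\geq1/4$. Otherwise $|tx-y|\geq\frac14|t-\tau|$ with $\tau=|y|/|x|\in[0,3]$. This proves \eqref{equ:segment}.

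Since $|x||y|/(|x|+|y|)$ is comparable to $\min\{|x|,|y|\}$, Fubini's theorem and \eqref{equ:segment} give
$$\int_1^2u(tx)\ud t+\alpha\log|x|=\frac1{\kappa_n}\int_{\mr^n}\log\min\{|x|,|y|\}\,F(y)\ud y+O(1).$$
As $F\in L^1\cap L^\infty_{loc}$, the right side is $o(\log|x|)$ for $|x|\to\infty$ by dominated convergence. Let $\beta>\alpha$. By Jensen's inequality there is $R>0$ such that
$$\int_1^2e^{nu(tx)}\ud t\geq|x|^{-n\beta}\quad\text{for }|x|\geq R.$$
By $\mathbf{(M)}$ we have $K^-(x)+K^+(2x)\leq|K(tx)|$ for $1\leq t\leq2$. Hence
$$\int_{|x|\geq R}\big(K^-(x)+K^+(2x)\big)|x|^{-n\beta}\ud x\leq\int_1^2\int_{\mr^n}|F(tx)|\ud x\,\ud t\leq\|F\|_{L^1},$$
and so $\alpha_*(K)\leq\beta$.
\end{proof}

Fix a smooth, radial, non-increasing function $\chi$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$, and put $\chi_R(x)=\chi(x/R)$. The next lemma is the Pohozaev identity obtained by Xu's symmetrization \cite{Xu05}. The smooth cut-off makes the additional decay or sign assumptions of \cite{Li,LW} unnecessary.

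\begin{lemma}\label{lem:Pohozaev}
For any continuous $K$, every normal solution satisfies
$$\lim_{R\to\infty}\int_{\mr^n}K\dv(\chi_Re^{nu}x)\ud x=\frac{n\kappa_n}2\alpha(2-\alpha),\qquad
\lim_{R\to\infty}\int_{\mr^n}K\partial_1(\chi_Re^{nu})\ud x=0.$$
\end{lemma}
\begin{proof}
Since $n\geq2$ and $F\in L^1\cap L^\infty_{loc}$, we have $u\in C^1$ and
$$\nabla u(x)=-\frac1{\kappa_n}\int_{\mr^n}\frac{x-y}{|x-y|^2}F(y)\ud y.$$
Let $X$ be a smooth vector field with compact support. The double integral for $\int FX\cdot\nabla u$ converges absolutely, so we may symmetrize it in $x$ and $y$. This gives
$$\int K\dv(e^{nu}X)\ud x=\int F\dv X\,\ud x-\frac n{2\kappa_n}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}F(x)F(y)\ud x\,\ud y.$$
For $X=\chi_Rx$, both $\dv X$ and the kernel are bounded independently of $R$, and they tend pointwise to $n$ and $1$ respectively. For $X=\chi_Re_1$, both are $O(1/R)$. Dominated convergence finishes the proof.
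\end{proof}

We turn to polynomials. Cubes always have sides parallel to the axes. We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $Q$ is a ball or a cube and $q\not\equiv0$ is a polynomial of degree at most $d$, then
\begin{equation}\label{equ:Remez}
\big|\{x\in Q:|q(x)|\leq\tau\sup\nolimits_Q|q|\}\big|\leq C(n,d)\,\tau^{1/d}|Q|\quad\text{for all }\tau>0.
\end{equation}
In particular,
\begin{equation}\label{equ:Remez2}
\fint_Q|q|^{1/2}\ud x\geq c\sup_Q|q|^{1/2},\qquad\fint_Q\log^+\frac1{|q|}\,\ud x\leq C+\log^+\frac1{\sup_Q|q|}.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $p$ be a polynomial of degree $d\geq1$ with $x\cdot\nabla p\leq0$, and let $L=\{e\in\mr^n:e\cdot\nabla p\equiv0\}$.
\begin{enumerate}[(i)]
\item The degree $d$ is even, and $\alpha_*(p)=1+d/n$.
\item For all $\xi\in\mr^n$ one has $\operatorname{dist}(\xi,L)\leq C\big(1+\sup_{B_1(\xi)}|p|\big)$.
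\item There is $\ell>0$ such that $\int_Qpe^g\ud x\leq0$ for every cube $Q$ of side $\ell$ and every $g\in W^{1,n}(Q)$ with $\|\nabla g\|_{L^n(Q)}\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $p\leq p(0)$, the degree is even. Near infinity, $|p|\leq C|x|^d$ everywhere and $|p|\geq c|x|^d$ in some cone.

(ii) Let $z\in B_1$ and $s\in[1/2,1]$. By monotonicity,
$$p(0)\geq p(s\xi+z)\geq p(\xi+z/s)\geq-\sup_{B_2(\xi)}|p|.$$
Thus the polynomial $s\mapsto p(s\xi+z)$, of degree at most $d$, is bounded on $[1/2,1]$ by $|p(0)|+\sup_{B_2(\xi)}|p|$. All norms on polynomials of bounded degree are equivalent. Taking the derivative at $s=0$, we therefore get
$$\sup_{z\in B_1}|\xi\cdot\nabla p(z)|\leq C\big(1+\sup_{B_1(\xi)}|p|\big).$$
The left side is a seminorm in $\xi$ with kernel $L$, so it is at least $c\operatorname{dist}(\xi,L)$.

(iii) We may assume $\fint_Qg=0$. Trudinger's inequality, which is scale invariant, gives $\fint_Qe^{|g|}\leq C_0(n)$. Hence $\fint_Qp^+e^g\leq C_0\,p(0)^+$, while the Cauchy--Schwarz inequality gives
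$$\fint_Qp^-e^g\ud x\geq\frac1{C_0}\Big(\fint_Q\sqrt{p^-}\,\ud x\Big)^2.$$
The top coefficients of $p$ are unchanged by translations, so $\sup_Q|p|\geq c\ell^d$ wherever $Q$ lies. By \eqref{equ:Remez2}, $\fint_Q\sqrt{p^-}\geq c\ell^{d/2}-\sqrt{p(0)^+}$. It remains to take $\ell$ large.
\end{proof}

The link between \eqref{equ:PDE} and \eqref{equ:normal} is the following variant of the criteria in \cite{Lin,Ma,Li2}.

\begin{lemma}\label{lem:normal}
Let $n$ be even and let $u$ solve \eqref{equ:PDE} with $F\in L^1(\mr^n)$. Then $u$ is normal if and only if it satisfies \eqref{equ:cond1} and, for $n\geq4$, \eqref{equ:cond2}. If $K\not\equiv0$ is a polynomial, \eqref{equ:cond1} always holds.
\end{lemma}
\begin{proof}
Let $v(x)=\kappa_n^{-1}\int\log\frac{|y|}{|x-y|}F(y)\ud y$. Splitting the integral at $|y|=2R$, we find $\fint_{B_R}|v|=O(\log R)$. For $n\geq4$ we have $|\Delta v(x)|\leq C\int|x-y|^{-2}|F(y)|\ud y$, so $\fint_{B_R}|\Delta v|=O(R^{-2})$. Hence normal solutions satisfy both conditions.

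Conversely, assume the conditions and put $h=u-v$. Then $\Delta^{n/2}h=0$, and $\fint_{B_{R_j}}h^+=o(R_j)$ along some sequence $R_j\to\infty$. By Pizzetti's formula \cite[Lemma 3]{Ma}, $\fint_{B_R}h$ is a polynomial in $R$ of degree at most $n-2$. Since $|h|=2h^+-h$, we get $\fint_{B_{R_j}}|h|=O(R_j^{n-1})$. The interior estimate $\sup_{B_{R/2}}|D^nh|\leq CR^{-n}\fint_{B_R}|h|$ now shows that $h$ is a polynomial.

Suppose that $h$ has degree $k\geq1$ and leading part $h_k$. As $R^{-k}\fint_{B_R}h^+\to\fint_{B_1}h_k^+$, we must have $h_k\leq0$. So $k\geq2$ and
$$\int_{B_1}\Delta h_k\,\ud x=k\int_{\partial B_1}h_k\,\ud\sigma<0.$$
For $n=2$ this is impossible, since $h$ is harmonic. For $n\geq4$ it shows that $\fint_{B_R}\Delta u$ tends to a negative number or to $-\infty$, contrary to \eqref{equ:cond2}. Thus $h$ is constant.

Finally, $nu^+\leq|F|+\log^+(1/|K|)$ wherever $K\neq0$. If $K\not\equiv0$ is a polynomial, \eqref{equ:Remez2} then gives $\fint_{B_R}u^+\leq C$ for $R\geq1$.
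\end{proof}

For the existence results we identify $\mr^n\cup\{\infty\}$ with $\ms^n$ by stereographic projection and set
$$w(x)=\log\frac2{1+|x|^2},\qquad\ud\nu=\frac{\ud x}{\omega_n},\qquad\ud\mu=e^{nw}\ud\nu.$$
Thus $\mu$ is the uniform probability measure on $\ms^n$. Let $P$ be the operator that multiplies spherical harmonics of degree $k$ by $k(k+1)\cdots(k+n-1)$. For $f\in H:=H^{n/2}(\ms^n)$, put
$$\bar f=\int f\ud\mu,\qquad E(f)=\frac n{2(n-1)!}\int fPf\ud\mu,\qquad S(f)=E(f)+n\bar f.$$
We use three standard facts, see \cite{Beckner,CY}.
\begin{itemize}
\item Beckner's inequality $\log\int e^{nf}\ud\mu\leq S(f)$ holds on $H$.
\item For a conformal map $\phi$ of $\ms^n$ with Jacobian $J_\phi$, one has $S(f\circ\phi+\frac1n\log J_\phi)=S(f)$.
\item With respect to $\mu$, the Green function of $P/(n-1)!$ is $-2\log|\zeta-\zeta'|$ plus a constant, where $|\zeta-\zeta'|$ is the chordal distance.
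\end{itemize}
Define
$$\cS=\{W=w+f:\ f\in H,\ S(f)\leq0\},\qquad\cE(W)=E(W-w).$$
By the second fact, $\cS$ is invariant under $W\mapsto W(\xi+\lambda\,\cdot)+\log\lambda$. For $0<a<1$ we shall maximize, locally or globally,
$$\Phi_a(W)=\int_{\mr^n}Ke^{naW}\ud\nu=\int Ke^{-n(1-a)w}e^{naf}\ud\mu,\qquad W=w+f\in\cS.$$
Beckner's inequality and $n\bar f\leq-E(f)$ give, for $W=w+f\in\cS$,
\begin{equation}\label{equ:Beckner}
\int e^{ntf}\ud\mu\leq e^{t^2E(f)+nt\bar f}\quad(t\in\mr),\qquad\int e^{ntf}\ud\mu\leq e^{t(t-1)E(f)}\quad(t>0).
\end{equation}
We also note that $\int e^{-n\theta w}\ud\mu<\infty$ exactly when $\theta<1/2$.

\begin{lemma}\label{lem:estimates}
For $W\in\cS$ and $R>0$,
\begin{align}
\int_{B_R}e^{naW}\ud\nu&\leq\Big(\frac{1+R^2}2\Big)^{n(1-a)}e^{-a(1-a)\cE(W)}&&\text{if }0<a<1,\label{equ:local}\\
\int_{\mr^n}e^{naW}\ud\nu&\leq C_ne^{6(1-a)\cE(W)}&&\text{if }7/8\leq a<1,\label{equ:global}
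\end{align}
where $C_n$ depends only on $n$.
\end{lemma}
\begin{proof}
Since $e^{-w}\leq(1+R^2)/2$ on $B_R$, \eqref{equ:local} follows from \eqref{equ:Beckner} with $t=a$. For \eqref{equ:global}, put $\delta=1-a$ and $t=a/(1-4\delta)$. Then $t\leq2$ and $(1-4\delta)(t-1)=3\delta$. By H\"older's inequality and \eqref{equ:Beckner},
$$\int e^{naf}e^{-n\delta w}\ud\mu\leq\Big(\int e^{ntf}\ud\mu\Big)^{1-4\delta}\Big(\int e^{-nw/4}\ud\mu\Big)^{4\delta}\leq C_ne^{3\delta tE(f)}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:variational}
Let $K$ be continuous and bounded above, and let $0<a<1$. Assume that $a>1/2$ or that $K^+$ has compact support.
\begin{enumerate}[(i)]
\item If $W_j\in\cS$ and $\cE(W_j)\leq T$, then $\int K^+e^{naW_j}\ud\nu$ is bounded. If moreover $\Phi_a(W_j)\to m>0$, there is $W\in\cS$ with $\cE(W)\leq T$ and $\Phi_a(W)\geq m$.
\item Suppose that $W\in\cS$ maximizes $\Phi_a$ on $\{W'\in\cS:\cE(W')\leq T\}$, where $\cE(W)<T\leq\infty$, and that $\Phi_a(W)>0$. Then $2a\in\cA(K)$.
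\end{enumerate}
\end{lemma}
\begin{proof}
(i) By assumption, $K^+e^{-n(1-a)w}\in L^q(\mu)$ for some $q>1$. Write $W_j=w+f_j$. H\"older's inequality and \eqref{equ:Beckner} give
$$\int K^+e^{naW_j}\ud\nu\leq Ce^{na\bar f_j}\leq C.$$
If $\Phi_a(W_j)\to m>0$, it follows that $\bar f_j$ is bounded. Hence, along a subsequence, $f_j\to f$ weakly in $H$ and almost everywhere. Then $W=w+f\in\cS$ and $\cE(W)\leq T$. By \eqref{equ:Beckner}, $e^{naf_j}$ is bounded in every $L^r(\mu)$ with $r<\infty$, so it converges in each of these spaces. Thus the integrals involving $K^+$ converge, and Fatou's lemma applies to those involving $K^-$.

(ii) Write $W=w+f$. Since $\Phi_a(W)>0$, we have $Ke^{naW}\in L^1(\mr^n)$. Put $\rho=Ke^{naW}/\int Ke^{naW}\ud x$. For $\varphi\in C^\infty(\ms^n)$ and small $|\tau|$, the function $W_\tau=W+\tau\varphi-\frac1nS(f+\tau\varphi)$ is a competitor, and
$$\Phi_a(W_\tau)=\Phi_a(W)\,e^{-aS(f+\tau\varphi)}\int_{\mr^n}\rho\,e^{na\tau\varphi}\ud x.$$
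Taking $\tau=0$ shows that $S(f)=0$. Differentiating at $\tau=0$ then gives
$$\frac1{(n-1)!}\int fP\varphi\,\ud\mu+\int\varphi\,\ud\mu=\int_{\mr^n}\rho\varphi\,\ud x.$$
The chordal distance between the points corresponding to $x$ and $y$ is $|x-y|e^{(w(x)+w(y))/2}$. Green's representation of $f$ therefore reads
$$W(x)=2\int_{\mr^n}\log\frac{\sqrt{1+|y|^2}}{|x-y|}\,\rho(y)\ud y+\text{const}.$$
Since $\rho\in L^1\cap L^2_{loc}$, the right side is continuous, and replacing $\sqrt{1+|y|^2}$ by $|y|$ changes only the constant. Choose $c_0\in\mr$ so that $u=aW+c_0$ satisfies $Ke^{nu}=2a\kappa_n\rho$. Then $u$ is a normal solution with $\alpha=2a$.
\end{proof}

When $K^+$ does not decay, $\Phi_a$ may be unbounded above. The next lemma finds a local maximum. It uses no monotonicity.

\begin{lemma}\label{lem:near2}
Let $K$ be continuous, with $\sup K>0$, $\limsup_{|x|\to\infty}K(x)<\sup K$ and $\alpha_*(K)<2$. Then $\cA(K)$ contains an interval $(2-\varepsilon_0,2)$ with $\varepsilon_0>0$.
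\end{lemma}
\begin{proof}
We normalize so that $K(0)=\max K=1$ and $K\leq\theta$ outside $B_1$, where $0<\theta<1$. Fix $s>1$ with $C_ne^{12}\theta^s\leq1/4$. For $0<\varepsilon<1/(8s)$, put
$$a=1-\varepsilon,\qquad b=1-s\varepsilon,\qquad T=\frac2{s\varepsilon}.$$
For $W\in\cS$, the measure $e^{nW}\ud\nu$ has mass at most $1$. H\"older's inequality for this measure gives
$$\Big(\int K^+e^{naW}\ud\nu\Big)^s\leq\int(K^+)^se^{nbW}\ud\nu\leq\int_{B_1}e^{nbW}\ud\nu+\theta^s\int_{\mr^n}e^{nbW}\ud\nu.$$
If $\cE(W)=T$, Lemma \ref{lem:estimates} bounds the right side by $e^{-7/4}+C_ne^{12}\theta^s<1/2$. Hence
\begin{equation}\label{equ:barrier}
\Phi_a(W)<2^{-1/s}\quad\text{whenever }W\in\cS\text{ and }\cE(W)=T.
\end{equation}

Now consider $W_\lambda=\log\frac{2\lambda}{\lambda^2+|x|^2}\in\cS$. Since $\int|K|(1+|x|)^{-2n}\ud x<\infty$, we have $\int Ke^{nW_\lambda}\ud\nu\to K(0)=1$ as $\lambda\to0$. Fix $\lambda$ for which this integral exceeds $2^{-1/s}$. As $\alpha_*(K)<2$, dominated convergence shows that $\Phi_a(W_\lambda)>2^{-1/s}$ for all small $\varepsilon$. Also $\cE(W_\lambda)<T$ for small $\varepsilon$.

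By Lemma \ref{lem:variational}(i), $\Phi_a$ attains its maximum on $\{W\in\cS:\cE(W)\leq T\}$. By \eqref{equ:barrier}, the maximizer has $\cE(W)<T$. Lemma \ref{lem:variational}(ii) gives $2-2\varepsilon\in\cA(K)$.
\end{proof}

\section{Proof of Theorems}

{\bf Proof of Theorem \ref{thm:general}:}
\begin{proof}
(a) In view of Lemma \ref{lem:alpha}, we only have to prove $\alpha(2-\alpha)>0$. For $0\leq\varphi\in C^1_c(\mr^n)$, put
$$I(\varphi)=\int K\dv(\varphi x)\ud x=\frac{\ud}{\ud t}\Big|_{t=1}\int K(x)t^n\varphi(tx)\ud x=\frac{\ud}{\ud t}\Big|_{t=1}\int K(y/t)\varphi(y)\ud y.$$
By $\mathbf{(M)}$, $I(\varphi)\geq0$. If $I$ vanished on all such $\varphi$, then $K(y/t)$ would not depend on $t$, and $K\equiv K(0)$ by continuity. So $I(\varphi_0)>0$ for some such $\varphi_0$, which we may take to satisfy $\varphi_0\leq e^{nu}$. For large $R$ we have $\chi_Re^{nu}\geq\varphi_0$, and thus $I(\chi_Re^{nu})\geq I(\varphi_0)$. Lemma \ref{lem:Pohozaev} now yields $\alpha(2-\alpha)>0$.

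(b) If a normal solution exists, then $\alpha_*(K)<2$ by (a), and $\alpha>0$ forces $K(0)=\max K>0$. Conversely, each ray contains a point where $K<K(0)$. By continuity, monotonicity and the compactness of $\ms^{n-1}$, this gives $\limsup_{|x|\to\infty}K<K(0)$. So Lemma \ref{lem:near2} applies.

(c) Let $a=\alpha/2$. Then $Ke^{naw}\in L^1(\mr^n)$. Adding to $w$ a large multiple of a smooth bump function supported in $\{K>0\}$ and then subtracting a constant, we obtain $W\in\cS$ with $\Phi_a(W)>0$. Since $K^+$ has compact support, \eqref{equ:local} gives $\Phi_a\leq Ce^{-a(1-a)\cE}$ on $\cS$. Hence $\cE$ is bounded along a maximizing sequence, and Lemma \ref{lem:variational} gives $\alpha\in\cA(K)$.
\end{proof}

\begin{remark}\label{rem:ray}
The function $K=e^{-|x|-x_1}$ satisfies $\mathbf{(M)}$, $K(0)>0$ and $\alpha_*(K)\leq1$, and it is constant on exactly one ray. It is Lipschitz with $\partial_1K<0$ almost everywhere. By the second identity of Lemma \ref{lem:Pohozaev}, it admits no normal solution.
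\end{remark}

{\bf Proof of Theorem \ref{thm:polynomial}:}
\begin{proof}
By Theorem \ref{thm:general}(a) and Lemma \ref{lem:poly}(i), we have $\cA(p)\subset[1+d/n,2)$, and $\cA(p)=\emptyset$ if $p(0)\leq0$. So let $p(0)>0$, $1+d/n\leq\alpha<2$ and $a=\alpha/2\in(1/2,1)$. By Lemma \ref{lem:variational}(ii), it suffices to show that $\Phi_a$, with $K=p$, attains a positive maximum on $\cS$. In the spirit of concentration-compactness \cite{Lions}, we rule out vanishing and then escape to infinity. After a dilation, we may assume that Lemma \ref{lem:poly}(iii) holds for cubes of diameter $1$.

\emph{Step 1: the supremum is positive.} By Lemma \ref{lem:loglog}, $f_0=-\log\log(e+|x|^2)$ belongs to $H$. We have
$$|p|e^{na(w+f_0)}\leq C(1+|x|)^{-n}\big(\log(e+|x|^2)\big)^{-na}.$$
This is integrable because $na>1$, also when $\alpha=1+d/n$. Modifying $w+f_0$ by a bump function and a constant as in the previous proof, we get $\sup_{\cS}\Phi_a>0$.

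\emph{Step 2: no vanishing.} For $W\in\cS$, put $W^\xi=W(\xi+\cdot)\in\cS$ and
$$m=m(W)=\sup_{\xi\in\mr^n}\int_{B_1(\xi)}e^{naW}\ud\nu.$$
By \eqref{equ:local}, $0<m\leq1$. Choose $\xi$ at which the integral is at least $m/2$, and write $W^\xi=w+f$. Then \eqref{equ:local} gives
\begin{equation}\label{equ:Em}
a(1-a)E(f)\leq\log(2/m).
\end{equation}

Tile $\mr^n$ by cubes of diameter $1$, and call a cube $Q$ \emph{active} if $\|na\nabla W^\xi\|_{L^n(Q)}>1$. On an active cube, $\nabla w$ or $\nabla f$ has $L^n$ norm greater than $1/(2n)$. Since $|\nabla w|\leq2/|x|$, the first alternative occurs for at most $C$ cubes. The embedding $H\subset W^{1,n}(\ms^n)$ and the conformal invariance of the $n$-energy give $\int_{\mr^n}|\nabla f|^n\ud x\leq CE(f)^{n/2}$. So there are at most $C(1+E(f)^{n/2})$ active cubes.

In the integral $\Phi_a(W)=\int p(\xi+x)e^{naW^\xi}\ud\nu$, an active cube contributes at most $p(0)m$. By Lemma \ref{lem:poly}(iii), every other cube contributes at most $0$. With \eqref{equ:Em} we obtain
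\begin{equation}\label{equ:novanishing}
\Phi_a(W)\leq Cm\big(\log(2/m)\big)^{n/2}\quad\text{for all }W\in\cS.
\end{equation}
In particular $\sup_\cS\Phi_a<\infty$.

\emph{Step 3: no escape to infinity.} Let $W_j$ be a maximizing sequence with $\Phi_a(W_j)\geq c>0$. By \eqref{equ:novanishing}, $m(W_j)$ is bounded away from $0$. By \eqref{equ:Em}, there are points $\xi_j$ such that $f_j=W_j^{\xi_j}-w$ satisfies $E(f_j)\leq C$ and
\begin{equation}\label{equ:mass}
c\leq\int_{B_1(\xi_j)}e^{naW_j}\ud\nu\leq\int e^{naf_j}\ud\mu.
\end{equation}
By \eqref{equ:Beckner} with $t=a$, this gives $\bar f_j\geq-C$. By \eqref{equ:Beckner} with $t=-a$, it follows that
$$\int_{B_1(\xi_j)}e^{-naW_j}\ud\nu\leq C.$$
Lemma \ref{lem:variational}(i), applied to $W_j^{\xi_j}$ with $K\equiv1$, shows that $\int e^{naW_j}\ud\nu\leq C$. Since $\Phi_a(W_j)>0$, we deduce
$$\int|p|e^{naW_j}\ud\nu\leq2\int p^+e^{naW_j}\ud\nu\leq C.$$
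The Cauchy--Schwarz inequality now gives $\int_{B_1(\xi_j)}|p|^{1/2}\ud x\leq C$. By \eqref{equ:Remez2} and Lemma \ref{lem:poly}(ii), $\operatorname{dist}(\xi_j,L)$ is bounded.

Translations by vectors of $L$ preserve $p$, and hence $\Phi_a$. We may therefore assume that all the balls $B_1(\xi_j)$ lie in a fixed ball $B_R$. Then \eqref{equ:mass} and \eqref{equ:local} show that $\cE(W_j)$ is bounded, and Lemma \ref{lem:variational}(i) provides the maximizer.
\end{proof}

{\bf Proof of Theorem \ref{thm:PDE}:}
\begin{proof}
Such a solution is normal by Lemma \ref{lem:normal}. Theorem \ref{thm:general}(a) then gives $\alpha_*(K)\leq\alpha<2$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $b>0$ be arbitrary, and consider
$$K=(1-|x|)^+-\big((-x_1-|x|/2-1)^+\big)^n,$$
which satisfies $\mathbf{(M)}$ and $\mathbf{(PCC)}$. The function $Ke^{nbx_1}$ decays exponentially, so by Lemma \ref{lem:near2} it has a normal solution $v$. Then $u=v+bx_1$ solves \eqref{equ:PDE} with finite total curvature and satisfies \eqref{equ:cond2} when $n\geq4$, while $R^{-1}\fint_{B_R}u^+\to b\fint_{B_1}x_1^+$.

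Similarly, let $n\geq4$ be even and let $p$ be a polynomial with $p(0)>0$. A normal solution $v$ for $pe^{-nb|x|^2}$ gives a solution $u=v-b|x|^2$ for $p$, with finite total curvature and $\fint_{B_R}\Delta u\to-2nb$. Non-normal solutions of this type go back to \cite{CC}.
\end{remark}

{\bf Proof of Theorem \ref{thm:plane}:}
\begin{proof}
(a) By Lemma \ref{lem:poly}(i), $\alpha_*(p)\geq2$. So this is a case of Theorem \ref{thm:PDE}.

(b) The existence part is Lemma \ref{lem:ODE}. For the converse, let $u\leq C$ be a solution. If $p(0)\leq0$, then $u$ is subharmonic and bounded above on $\mr^2$, hence constant, which is impossible. So $p(0)>0$. We assume that $p$ is not a function of one linear variable, that is, $L=\{0\}$, and we show that $|p|e^{2u}\in L^1(\mr^2)$. This contradicts (a).

For a unit square $Q$, put $N=Q\cap\{p>-1\}$. On $N$ we have $|p|\leq1+p(0)$. By Lemma \ref{lem:poly}(ii) and \eqref{equ:Remez}, $|N|\to0$ as $Q$ goes to infinity. For $z\in C^1_c(\mr^2)$, the Sobolev and H\"older inequalities give
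$$\|z\|_{L^4(Q)}^2\leq C\int_Q(|\nabla z|^2+p^-z^2)\ud x+C|N|^{1/2}\|z\|^2_{L^4(Q)}.$$
The last term can be absorbed when $|N|$ is small. Moreover, $\int_Qp^+z^2\leq p(0)|N|^{1/2}\|z\|_{L^4(Q)}^2$. Summing over a tiling, we find for each $\delta>0$ a constant $C_\delta$ such that
\begin{equation}\label{equ:form}
\int p^+z^2\ud x\leq\delta\int(|\nabla z|^2+p^-z^2)\ud x+C_\delta\sup z^2\quad\text{for all }z\in C_c^1(\mr^2).
\end{equation}

In the plane, $\int|\nabla\chi_R|^2$ does not depend on $R$. Put $D_R=\int e^{2u}|\nabla u|^2\chi_R^2$ and $z=e^{2u}\chi_R$. Testing \eqref{equ:plane} with $e^{2u}\chi_R^2$ gives
$$D_R+\int p^-z^2\ud x\leq\int e^{2u}|\nabla\chi_R|^2\ud x+\int p^+z^2\ud x.$$
Since $u\leq C$, we have $z\leq C$ and $\int|\nabla z|^2\leq C(D_R+1)$. Thus \eqref{equ:form} with small $\delta$ yields $D_R\leq C$, uniformly in $R$. Next we apply \eqref{equ:form} with $z=e^u\chi_R$ and $\delta=1/2$. Writing $J_R^\pm=\int p^\pm e^{2u}\chi_R^2$, we get
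\begin{equation}\label{equ:J}
J_R^+\leq C+\tfrac12J_R^-.
\end{equation}

Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$. Regard $\chi$ as a function of the radius, and put
$$\psi=-(\chi^2)'\geq0,\qquad M(R)=\int_1^2\psi(t)\bar u(Rt)\ud t.$$
Integration by parts gives
$$J_R^--J_R^+=\int\chi_R^2\Delta u\,\ud x=2\pi RM'(R).$$
As $M$ is bounded above, $\liminf_{R\to\infty}RM'(R)\leq0$. Together with \eqref{equ:J}, this shows that $J_R^\pm$ are bounded along a sequence $R\to\infty$. Hence $|p|e^{2u}\in L^1(\mr^2)$.

(c) Now $p\to-\infty$ along every ray, so $p\leq-1$ outside a ball by monotonicity and compactness. Let $u$ be a solution. For large $|x_0|$ we have $\Delta u\geq e^{2u}$ on $B_1(x_0)$. As in \cite{Os}, comparison with $\log\frac2{1-|x-x_0|^2}$ gives $u(x_0)\leq\log2$. So $u$ is bounded above. By (b), $p$ depends on one linear variable and is therefore constant on a ray, a contradiction.
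\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:loglog}
For $n\geq2$, the function $f_0=-\log\log(e+|x|^2)$ belongs to $H^{n/2}(\ms^n)$.
\end{lemma}
\begin{proof}
The function is smooth away from the pole. In the coordinate $z=x/|x|^2$ near the pole, $|D^jf_0|\leq C_j|z|^{-j}/\log(1/|z|)$ for $j\geq1$. Let $k=\lceil n/2\rceil<n$ and $q=n/k\in(1,2]$. Since $|z|^{-n}(\log(1/|z|))^{-q}$ is integrable near $0$, we have $f_0\in W^{k,q}(\ms^n)$. By the Sobolev embedding theorem, this space is contained in $H^{n/2}(\ms^n)$.
\end{proof}

\begin{lemma}\label{lem:ODE}
If $q$ is a polynomial on $\mr$ with $q(0)>0$, then $-u''=q(t)e^{2u}$ has a solution on $\mr$ that is bounded from above.
\end{lemma}
\begin{proof}
Take $u(0)=A$ and $u'(0)=0$. We treat $t\geq0$, the case $t\leq0$ being the same. Choose $\delta,c>0$ with $q\geq c$ on $[0,\delta]$. On this interval $u$ exists and is concave and decreasing. Multiplying the equation by $u'$ and integrating, we get $(u')^2\geq c(e^{2A}-e^{2u})$. So $y=e^{A-u}$ satisfies $y'\geq\sqrt c\,e^A\sqrt{y^2-1}$, and $y>1$ on $(0,\delta]$. Hence
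$$u(\delta)\leq A-\log\cosh(\sqrt c\,e^A\delta),\qquad u'(\delta)\leq\frac{u(\delta)-A}\delta.$$
Both right sides tend to $-\infty$ as $A\to\infty$. Choose $A$ so large that
$$u'(\delta)\leq-2\quad\text{and}\quad e^{2u(\delta)}\int_\delta^\infty|q(t)|e^{-2(t-\delta)}\ud t<1.$$
As long as $u'\leq-1$ on $[\delta,t]$, the equation gives $|u'(t)-u'(\delta)|<1$, and so $u'(t)<-1$. Therefore $u$ exists and decreases on all of $[0,\infty)$.
\end{proof}

\end{document}
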